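\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{result}{Result}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\begin{titlepage}
\vspace*{1cm}
\begin{center}
{\Large\bf How Many Tangent Groups\\[2mm] Does General Relativity Have?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3cm}
\begin{center}
{\bf Abstract}
\end{center}
We study the metricity condition for an arbitrary linear tangent group, with no invariant scalar product assumed. The irreducible groups which give General Relativity unambiguously are classified. They form three infinite families, whose first members are the Lorentz, de Sitter and anti-de Sitter groups. We also find all tangent groups, irreducible or not, which act faithfully on spin one-half fields. Among the unambiguous ones, only the Lorentz and anti-de Sitter groups can carry any number of Weyl fermions, while the de Sitter group needs an even number.
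\end{titlepage}

Spinors are coupled to gravity through a local symmetry, the tangent group, and one would like to know how far this group is fixed by General Relativity itself. Weinberg considered alternatives to the Lorentz group acting on a space with the dimension of the manifold \cite{Wein}. Chamseddine and Mukhanov allowed the tangent space to be larger. They found that among the orthogonal groups the metricity condition determines the connections only for $SO(1,3)$, $SO(1,4)$ and $SO(2,3)$ \cite{tangent}, and they argued that the fermions of the Standard Model select the first and the last of these \cite{who}. For larger orthogonal groups part of the connection remains free and can be identified with Yang--Mills fields. This is the basis of the unified models with $SO(3,11)$ \cite{NP}, $SO(1,13)$ \cite{unif} and, most recently, $SO(1,17)$ and $SO(2,16)$ \cite{SZ}; see \cite{KP} for a review. In these models the type of group is chosen in advance and a scalar product in the tangent space is part of the data.

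In this paper we drop both assumptions. We show that the metricity condition produces a metric by itself (Result \ref{r1}), and that there are infinitely many unambiguous tangent groups, of which we find all the irreducible ones (Result \ref{r2}). We then determine all tangent groups which act faithfully on spin one-half fields, including those which leave Yang--Mills fields free (Result \ref{r3}), and the fermionic spectra which the unambiguous ones can carry (Result \ref{r4}). The last result turns the selection of the Lorentz and anti-de Sitter groups in \cite{who} into a statement about all linear Lie groups, and corrects the way in which the fermions must be coupled. Besides standard representation theory we use two published theorems, those of Weyl--Cartan and of Sato--Kimura, which are stated where they are needed. All considerations are local in space-time.

\bigskip

Let space-time have dimension $d\geq4$, and let $G$ be any connected Lie group of linear transformations of $V=\R^{N}$, with Lie algebra $\g$. We do not distinguish $G$ from its coverings. The soldering form consists of $d$ linearly independent vectors $e^{\mu}=(e_{A}^{\mu})\in V$, subject to no algebraic constraint. The metricity condition reads
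\begin{equation}
\partial_{\mu}e^{\nu}+\omega_{\mu}e^{\nu}+\Gamma_{\mu\rho}^{\nu}e^{\rho}=0,\qquad\omega_{\mu}\in\g,\qquad\Gamma_{\mu\rho}^{\nu}=\Gamma_{\rho\mu}^{\nu}. \label{met}
\end{equation}
We call $G$ \emph{admissible} at a given value of $e^{\mu}$ if these equations can be solved for arbitrary values of $\partial_{\mu}e^{\nu}$ and all solutions have the same $\Gamma$. The unitary theory of \cite{tangent} uses either a non-symmetric affine connection or a constrained soldering form, and so lies outside this definition.

Denote by $W$ the span of the $e^{\mu}$, by $\mathfrak{h}\subset\g$ the subalgebra which preserves $W$, and by $\mathfrak{k}\subset\mathfrak{h}$ the ideal which annihilates $W$. Reading (\ref{met}) modulo $W$ we obtain a first necessary condition,
\begin{equation}
\g\rightarrow\Hom(W,V/W)\quad\text{is onto}. \label{onto}
\end{equation}
When it holds we can subtract a particular solution and assume that $\partial_{\mu}e^{\nu}=-c_{\mu\rho}^{\nu}e^{\rho}$, with arbitrary $c_{\mu\rho}^{\nu}$. Then $\omega_{\mu}\in\mathfrak{h}$. Writing $\omega_{\mu}e^{\nu}=-s_{\mu\rho}^{\nu}e^{\rho}$, we find $\Gamma=c+s$, and the symmetry of $\Gamma$ becomes
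\begin{equation}
s_{\mu\rho}^{\nu}-s_{\rho\mu}^{\nu}=c_{\rho\mu}^{\nu}-c_{\mu\rho}^{\nu}. \label{torsion}
\end{equation}
The $d$ matrices $s_{\mu}$ range over a subalgebra $\mathfrak{s}\subset\gl(d,\R)$ isomorphic to $\mathfrak{h}/\mathfrak{k}$. The Weyl--Cartan theorem \cite{Weyl} states that, for $d\geq3$, equations (\ref{torsion}) have exactly one solution with $s_{\mu}\in\mathfrak{s}$ for every right-hand side if and only if $\mathfrak{s}$ is the orthogonal algebra of a nondegenerate symmetric form. Hence $G$ is admissible if and only if (\ref{onto}) holds and
\begin{equation}
\mathfrak{h}\text{ acts on }W\text{ as }\so(W,\eta)\text{ for some nondegenerate }\eta. \label{orth}
\end{equation}

Choose an orthonormal basis $v^{a}$ of $W$. By (\ref{onto}), every nearby soldering form can be written as
\begin{equation}
e^{\mu}=E_{a}^{\mu}\,\Lambda v^{a},\qquad\Lambda\in G, \label{split}
\end{equation}
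with $E$ invertible and $\Lambda$ close to the identity. The freedom in this decomposition is generated by $\mathfrak{h}$, which acts on $E$ by orthogonal transformations. Therefore $g^{\mu\nu}=E_{a}^{\mu}E_{b}^{\nu}\eta^{ab}$ is a gauge invariant function of $e$. In the gauge $\Lambda=1$ equation (\ref{met}) forces $\omega_{\mu}\in\mathfrak{h}$ and becomes the usual vierbein postulate for $E$, in which $\mathfrak{k}$ does not appear. We arrive at the following.

\begin{result}
\label{r1}A linear group is admissible if and only if (\ref{onto}) and (\ref{orth}) hold. In this case $\Gamma$ is the Christoffel connection of the metric $g^{\mu\nu}(e)$, and $\omega$ is determined up to an arbitrary one-form with values in $\mathfrak{k}$.
\end{result}

The integrability condition of (\ref{met}) is $R_{\mu\nu}(\omega)e^{\rho}=-R^{\rho}{}_{\sigma\mu\nu}(\Gamma)e^{\sigma}$, so the Einstein action can be expressed through the curvature of $\omega$, as in \cite{tangent}.

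We call an admissible group a \emph{tangent group} if $\eta$ has signature $(+,-,\ldots,-)$ and $\mathrm{tr}_{V}X^{2}<0$ for all nonzero $X\in\mathfrak{k}$. The second requirement says that the Yang--Mills term of the free part of the connection has a definite sign. The orthogonal complement of $\mathfrak{k}$ for the trace form is then an ideal of $\mathfrak{h}$, and
\begin{equation}
\mathfrak{h}=\mathfrak{l}\oplus\mathfrak{k},\qquad\mathfrak{l}\cong\so(1,d-1).
\end{equation}
A tangent group is \emph{unambiguous} if $\mathfrak{k}=0$, so that $\omega$ is also unique. With $k=N-d$ this implies
\begin{equation}
\dim\g=\tfrac{1}{2}d(d-1)+dk=\tfrac{1}{2}N(N-1)-\tfrac{1}{2}k(k-1). \label{dim}
\end{equation}
For the full orthogonal group we recover the restriction $k\leq1$ of \cite{tangent}.

\bigskip

Let us first treat the tangent groups for which the extra directions are Lorentz scalars. Write $V=W\oplus U$ with $U$ invariant under $\mathfrak{l}$, and \emph{suppose that $\mathfrak{l}$ acts trivially on $U$}. Then $\mathfrak{k}$ preserves $U$, so $\mathfrak{h}$ is block diagonal. By (\ref{onto}), an $\mathfrak{l}$-invariant complement of $\mathfrak{h}$ in $\g$ is isomorphic to $\Hom(W,U)$, which is a sum of vector representations. For $d\geq4$ the diagonal blocks of $\gl(V)$ contain no Lorentz vectors, so this complement is off-diagonal. By Schur's lemma it is spanned by operators
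\begin{equation}
P(w,u)x=\eta(w,x)u,\qquad P(w,u)y=-\beta(u,y)w,
\end{equation}
where $w,x\in W$, $u,y\in U$, and $\beta$ is a bilinear form on $U$. Their commutators are block diagonal, hence belong to $\mathfrak{h}$, and are given by
\begin{align}
[P(w,u),P(w',u')]\,x&=\beta(u',u)\eta(w,x)w'-\beta(u,u')\eta(w',x)w,\label{comW}\\
[P(w,u),P(w',u')]\,y&=\eta(w,w')K(u,u')y,
\end{align}
with $K(u,u')y=\beta(u,y)u'-\beta(u',y)u$. Take $w=w'$ not null. The operator (\ref{comW}) must be traceless, so $\beta$ is symmetric. This operator then vanishes, and therefore $K(u,u')\in\mathfrak{k}$. Moreover, for $X\in\mathfrak{k}$ the commutator $[X,P(w,u)]$ is off-diagonal and agrees with $P(w,Xu)$ on $W$. The two operators must then be equal, and comparing them on $U$ shows that $X$ preserves $\beta$.

If $\beta=0$ we obtain
\begin{equation}
\g=\left(\so(1,d-1)\oplus\mathfrak{k}\right)\ltimes\Hom(W,U), \label{poinc}
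\end{equation}
where $\mathfrak{k}\subset\gl(U)$. If $\beta\neq0$, choose $u$ with $\beta(u,u)\neq0$. For every nonzero $u'$ orthogonal to $u$ the operator $K(u,u')$ is nonzero, and
\[
0>\mathrm{tr}\,K(u,u')^{2}=-2\beta(u,u)\beta(u',u').
\]
Thus $\beta$ is definite. The operators $K$ span $\so(U,\beta)$, which must then equal $\mathfrak{k}$, and $\g$ is the orthogonal algebra of $\eta\oplus\beta$:
\begin{equation}
\g=\so(1,d-1+k)\quad(\beta<0),\qquad\g=\so(1+k,d-1)\quad(\beta>0). \label{ortho}
\end{equation}
For $k=1$ these are the familiar Poincar\'{e}, de Sitter and anti-de Sitter algebras.

\bigskip

In general the extra directions are not Lorentz scalars, and new groups appear. The simplest example for $d=4$ is $SO(1,3)\times SL(15,\R)$, acting on $V=\R^{4}\otimes\R^{15}$. It preserves no scalar product. The soldering form $e_{aI}^{\mu}$ can be viewed as fifteen vectors $e_{I}$ in the sixteen-dimensional space of matrices $z_{a}^{\mu}$. Define
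\begin{equation}
F_{\mu}^{a}z_{a}^{\mu}=\det(z,e_{1},\ldots,e_{15}),\qquad g_{\mu\nu}=\left|\det F\right|^{-8/15}\eta_{ab}F_{\mu}^{a}F_{\nu}^{b}.
\end{equation}
The matrix $F$ is invariant under $SL(15,\R)$ and is a vierbein density, whose weight is canceled by the power of $\det F$. As we shall see, the $960$ equations (\ref{met}) determine the $920$ components of $\omega$ and the $40$ components of $\Gamma$, and $g_{\mu\nu}$ is then the metric of Result \ref{r1}. The general answer is as follows.

\begin{result}
\label{r2}The unambiguous tangent groups which act irreducibly on $V$ are exactly
\begin{equation}
G_{0}\times SL(m_{1},\R)\times\cdots\times SL(m_{r},\R),\qquad V=\R^{N_{0}}\otimes\R^{m_{1}}\otimes\cdots\otimes\R^{m_{r}}. \label{family}
\end{equation}
Here $G_{0}$ is $SO(1,d-1)$, $SO(1,d)$ or $SO(2,d-1)$ in its vector representation $\R^{N_{0}}$, $r\geq0$, and the integers $m_{i}\geq2$ satisfy
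\begin{equation}
\sum_{i=1}^{r}\left(m_{i}^{2}-1\right)=N_{0}d\left(m_{1}\cdots m_{r}-1\right). \label{dioph}
\end{equation}
Each of the three families is infinite.
\end{result}

For $d=4$ the Lorentz family contains the solutions $(15)$, $(15,239)$, $(239,3809)$, and the other two contain $(19)$, $(19,379)$, $(379,7561)$. The proof rests on the castling transformation of Sato and Kimura \cite{SK}. Kato used this transformation, and Diophantine equations of a similar type, to study flat projective structures \cite{Kato}, and our descent on (\ref{dioph}) follows the same pattern.

Conditions (\ref{onto}), (\ref{orth}) and $\mathfrak{k}=0$ can be restated in one sentence: $\g\oplus\gl(d,\R)$ has an open orbit in $V\otimes\R^{d}$, and the isotropy algebra projects isomorphically onto a Lorentz subalgebra of $\gl(d,\R)$. The independence of the $e^{\mu}$ is automatic, since otherwise this subalgebra would contain a matrix of rank one.

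Now let $\F$ be $\R$ or the quaternions $\mathbb{H}$, let $\mathfrak{a}$ be a semisimple algebra of $\F$-linear maps of a space $Y$, and let $m,m'\geq1$ satisfy $m+m'=d\dim_{\F}Y$. We claim that of the two pairs
\begin{equation}
\left(\mathfrak{a}\oplus\sla(m,\F),\ \Hom_{\F}(\F^{m},Y)\right),\qquad\left(\mathfrak{a}\oplus\sla(m',\F),\ \Hom_{\F}(\F^{m'},Y^{\ast})\right), \label{castle}
\end{equation}
\emph{one defines an unambiguous tangent group if and only if the other does}. Indeed, for the first pair $e$ is a map from $\F^{m}$ to $Y\otimes\R^{d}$, and it is injective if its orbit is open. The scalars of $\gl(d,\R)$ complete $\sla(m,\F)$ to $\gl(m,\F)$, whose group acts simply transitively on the bases of the image $\Pi$ of $e$. A semisimple isotropy algebra has no component along the scalars. The criterion therefore says that $\Pi$ has an open orbit in the Grassmannian under $\mathfrak{a}\oplus\sla(d,\R)$, and that its stabilizer projects isomorphically onto a Lorentz subalgebra of $\sla(d,\R)$. The same is then true of the annihilator $\Pi^{\perp}$, which has dimension $m'$. The automorphism $X\mapsto-X^{T}$ of $\sla(d,\R)$ exchanges $\R^{d}$ with its dual and takes Lorentz subalgebras to Lorentz subalgebras. This proves the claim.

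We can now show that every solution of (\ref{dioph}) gives an unambiguous tangent group. Put $q=N_{0}d\geq16$, order the integers so that $m_{1}\leq\cdots\leq m_{r}$, and let $p=m_{1}\cdots m_{r-1}$. Then $m_{r}$ is a root of
\begin{equation}
Q(x)=x^{2}-qpx+q-1+\sum_{i<r}\left(m_{i}^{2}-1\right).
\end{equation}
The other root $m'=qp-m_{r}$ is a positive integer. For $r=1$ it equals one. For $r\geq2$ we use $p\geq2^{r-2}m_{r-1}$ to obtain
\[
Q(m_{r-1})\leq m_{r-1}^{2}\left(r+\tfrac{1}{4}q-2^{r-2}q\right)<0.
\]
In both cases $m'<m_{r}$. Replacing $m_{r}$ by $m'$, and omitting it if $m'=1$, gives a smaller solution, and this replacement is the transformation (\ref{castle}). After finitely many steps we reach $G_{0}$, which is unambiguous. The families are infinite because any solution can be extended by $m_{r+1}=q\,m_{1}\cdots m_{r}-1$.

For the converse, let an unambiguous tangent group act irreducibly. We first show that no complex structure $i$ on $V$ commutes with $\g$. If one did, $W\cap iW$ would vanish, since only real scalars commute with the Lorentz algebra on $W$. Let $\mathfrak{c}$ be the real algebra of complex matrices by which the stabilizer of $W\oplus iW$ acts on this subspace. By (\ref{onto}) every real matrix is the imaginary part of an element of $\mathfrak{c}$, and by (\ref{orth}) the real elements of $\mathfrak{c}$ form $\so(W)$. Symmetric and antisymmetric tensors have no Lorentz representation in common, so $\mathfrak{c}$ is the sum of its symmetric and antisymmetric parts. The antisymmetric part must be the whole of $\so(W)\otimes\C$. Its commutators with the symmetric part span a nonzero complex submodule of the traceless symmetric matrices, hence all of them. Then $\mathfrak{c}$ contains nonzero real symmetric matrices, which is a contradiction.

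It follows that the complexification $V_{\C}$ is irreducible, and so $\g$ is semisimple up to scalars. The scalars are excluded by (\ref{orth}). Thus $V_{\C}\otimes\C^{d}$ is an irreducible representation of $\g_{\C}\oplus\gl(d)$ with an open orbit, that is, a prehomogeneous space, and its generic isotropy algebra is $\so(d,\C)$.

We recall what is known about such spaces over $\C$ \cite{SK}. Castling replaces $\mathfrak{a}\oplus\gl(m)$ acting on $Y\otimes\C^{m}$, where $m<\dim Y$, by $\mathfrak{a}\oplus\gl(\dim Y-m)$ acting on $Y^{\ast}\otimes\C^{\dim Y-m}$. It preserves prehomogeneity and the generic isotropy algebra. A space is called reduced if no castling lowers its dimension. Consider a reduced irreducible prehomogeneous space with reductive generic isotropy group, for which the acting algebra has at least two simple ideals. According to the classification in \S7 of \cite{SK}, it has the form $(\mathfrak{a}\oplus\gl(m),Y\otimes\C^{m})$ with $m\geq2$, and one of the following holds:
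\begin{enumerate}
\item[(i)] $\dim Y=m$, and the isotropy algebra is $\mathfrak{a}$;
\item[(ii)] $\mathfrak{a}$ is $\so(Y)$ or $\mathfrak{sp}(Y)$, and $2m\leq\dim Y$;
\item[(iii)] the data are given by a column of the table below.
\end{enumerate}
\[
\begin{array}{c|cccccccc}
\mathfrak{a}&\sla(3)&\g_{2}&\so(7)&\sla(3)\oplus\sla(3)&\sla(5)&\sla(6)&\so(10)&\mathfrak{e}_{6}\\\hline
\dim\mathfrak{a}&8&14&21&16&24&35&45&78\\
\dim Y&6&7&8&9&10&15&16&27\\
m&2&2&2,3&2&3,4&2&2,3&2
\end{array}
\]

Suppose that castling on an ideal $\sla(m)$ of $\g_{\C}$ lowers the dimension of $V_{\C}\otimes\C^{d}$. Then $V_{\C}=Y\otimes\C^{m}$ with $\frac{d}{2}\dim Y<m<d\dim Y$. In particular $\C^{m}$ is strictly the largest tensor factor, so the ideal is preserved by complex conjugation. Since $V$ is real, the two factors are either both real or both quaternionic. The pair $(\g,V)$ is therefore of the form (\ref{castle}), and we can pass to a smaller irreducible unambiguous tangent group. We repeat this as long as possible. At the end one of three cases occurs.

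In the first case $k\leq1$. The complement $U$ is then trivial under $\mathfrak{l}$. Since (\ref{poinc}) is reducible for $k=1$, the group is one of the three groups $G_{0}$.

In the second case $k\geq d$. Castling on $\gl(d)$ does not lower the dimension either, so the space is reduced. In (i) the equality $N=d$ is excluded, so $\sla(d)$ would be an ideal of $\mathfrak{a}$ and the isotropy algebra would be too large. In (ii) and (iii) the factor $\C^{d}$ with $d\geq4$ can only be $\C^{m}$, so that $\mathfrak{a}=\g_{\C}$. Then (ii) contradicts (\ref{dim}). The table leaves only $\sla(5)$ with $N=10$ and $d=4$, for which (\ref{dim}) requires dimension $30$ instead of $24$.

In the third case $2\leq k<d$. Then $N\geq6$ and $2k\leq N-1$, and (\ref{dim}) gives
\begin{equation}
\tfrac{3}{8}\left(N^{2}-1\right)\leq\dim\g<\tfrac{1}{2}N(N-1). \label{bounds}
\end{equation}
A semisimple algebra preserving a nontrivial tensor decomposition of $V_{\C}$ has dimension at most $\frac{1}{4}N^{2}+2$, which is below this range. Hence $\g_{\C}$ is simple, and it is not $\sla(N)$. Castling on $\gl(d)$ gives the space $V_{\C}^{\ast}\otimes\C^{k}$, which is therefore reduced. Possibility (i) is excluded by $k<N$, and (ii) by the upper bound in (\ref{bounds}). Every column of the table violates the lower bound.

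Thus the reduction always ends at $G_{0}$, and it remains to reverse it. Under each simple factor of a group of the form (\ref{family}), the space $V$ is a sum of copies of a representation which stays irreducible over $\C$. A transformation (\ref{castle}) applied to such a group must therefore have $\F=\R$. It changes one of the $m_{i}$ or adds a new one, and so preserves the form (\ref{family}). For a group of this form (\ref{dim}) is equation (\ref{dioph}), because $\dim G_{0}+\frac{1}{2}d(d+1)=N_{0}d$. This completes the proof of Result \ref{r2}.

\bigskip

Gravity alone thus leaves infinitely many choices, and we turn to the fermions. We no longer assume that $V$ is irreducible or that $\mathfrak{k}=0$. By a \emph{spin one-half multiplet} we mean a finite-dimensional real representation $S$ of $\g$ whose restriction to $\mathfrak{l}$ is a sum of spinor representations. It is faithful if every nonzero generator acts nontrivially, so that the fermions feel the whole group.

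Let $b\in\mathfrak{l}$ be a boost with eigenvalues $0,\pm1$ on $W$. It is diagonalizable in every finite-dimensional representation. On $S$ its eigenvalues are $\pm\frac{1}{2}$, so on the operators acting in $S$ they are $0,\pm1$. If $S$ is faithful the same bound holds on $\g$, and hence on $\g/\mathfrak{h}\cong\Hom(W,U)$. But an eigenvalue $\lambda$ on $U$ produces both $\lambda+1$ and $\lambda-1$ on $\Hom(W,U)$. Therefore $b$ vanishes on $U$. Since $\mathfrak{l}$ is simple, it acts trivially on $U$, and we are in the situation which led to (\ref{poinc}) and (\ref{ortho}).

Conversely, these algebras satisfy (\ref{onto}) and (\ref{orth}) and have faithful spin one-half multiplets. For (\ref{ortho}) we take the Clifford algebra of $V$, acting on itself by left multiplication. For (\ref{poinc}) we take a real Clifford module $\Sigma$ of $W$ and put $S=\Sigma\oplus(\Sigma\otimes U)$. The operator $P(w,u)$ sends $\chi\in\Sigma$ to $\gamma(w)\chi\otimes u$ and annihilates the second summand. We have proved the following.

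\begin{result}
\label{r3}A tangent group has a faithful spin one-half multiplet if and only if its algebra is (\ref{poinc}) or (\ref{ortho}). The unambiguous ones are the Lorentz, de Sitter and anti-de Sitter groups and the extended Poincar\'{e} groups $ISO_{k}=SO(1,d-1)\ltimes(\R^{d})^{k}$, $k\geq1$.
\end{result}

In particular, in this setting the orthogonal form of the group, assumed in \cite{unif}, follows from semisimplicity and the absence of fermions of higher spin. The group $ISO_{1}$ is the Poincar\'{e} limit considered in \cite{tangent}.

For the groups (\ref{family}) we can also describe the multiplets which are not faithful. Follow the descent on (\ref{dioph}) backwards, starting from $G_{0}$. The algebra $\mathfrak{l}$ is the same at every step. Up to duality, each factor $\R^{m_{i}}$ is created as an $\mathfrak{l}$-invariant subspace of a space $Y\otimes\R^{d}$, and has more than half its dimension. By induction all eigenvalues of $b$ on these factors are integers. The number of Lorentz singlets in $Y\otimes\R^{d}$ is at most $\dim Y/d$, so $\mathfrak{l}$ acts nontrivially on $\R^{m_{i}}$. Hence $b$ has eigenvalues $\pm j$ with $j\geq1$ on $\R^{m_{i}}$, and the eigenvalue $2j\geq2$ on $\sla(m_{i},\R)$. This simple ideal must then act trivially in every spin one-half multiplet. For an irreducible unambiguous tangent group, such fermions feel only the factor $G_{0}$.

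\bigskip

Finally, let $d=4$ and let us find which fermionic spectra the unambiguous groups of Result \ref{r3} can carry. We use real Dirac matrices with $\{\gamma_{a},\gamma_{b}\}=-2\eta_{ab}$ and put $J=\gamma_{0}\gamma_{1}\gamma_{2}\gamma_{3}$, so that $J^{2}=-1$. A multiplet containing $f\geq1$ Weyl fermions, or equivalently $f$ Majorana fermions, is $S=\R^{4}\otimes\R^{f}$. The Lorentz invariant operators on $S$ are $M=M_{1}+JM_{2}$, with $M_{1},M_{2}$ real $f\times f$ matrices. We regard them as complex matrices, with $J$ as the imaginary unit, so that $M\gamma_{a}=\gamma_{a}\overline{M}$. Every Lorentz vector of operators has the form $\gamma_{a}M$, and therefore
\begin{equation}
P(w,u)=\tfrac{1}{2}\gamma(w)M_{u},
\end{equation}
where $M_{u}$ depends real-linearly on $u$. The Lorentz generator $x\mapsto\eta(w,x)w'-\eta(w',x)w$ acts on spinors as $\frac{1}{4}[\gamma(w),\gamma(w')]$. Thus (\ref{comW}) requires
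\[
\gamma(w)\gamma(w')\overline{M}_{u}M_{u'}-\gamma(w')\gamma(w)\overline{M}_{u'}M_{u}=\beta(u,u')\,[\gamma(w),\gamma(w')].
\]
Taking $w$ and $w'$ first equal and then orthogonal, we see that this is equivalent to
\begin{equation}
\overline{M}_{u}M_{u'}=\beta(u,u')\,1. \label{MM}
\end{equation}

For the de Sitter group this reads $\overline{M}M=-1$. It implies $|\det M|^{2}=(-1)^{f}$, so $f$ must be even, and for even $f$ any real $M$ with $M^{2}=-1$ is a solution. For the anti-de Sitter group it reads $\overline{M}M=1$, and $M=1$ is a solution for every $f$. For $ISO_{k}$ it says that all products of the antilinear maps $z\mapsto\overline{M_{u}z}$ vanish. If their images span a subspace $Z\subset\C^{f}$ of dimension $j$, they are antilinear maps from $\C^{f}/Z$ to $Z$. Such maps form a real space of dimension $2j(f-j)$, and any subspace of it solves (\ref{MM}). A faithful multiplet therefore exists exactly when $k\leq2\lfloor f^{2}/4\rfloor$.

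Once the multiplet exists, there is no further obstruction to writing an action. In each of these groups the stabilizer of the oriented plane $W$ is the connected Lorentz group. The decomposition (\ref{split}) thus fixes $E$ and $\Lambda^{-1}\psi$ up to a local Lorentz transformation. If $I_{0}$ is any generally covariant and locally Lorentz invariant action for $f$ Weyl fermions, with any bosonic fields, then
\begin{equation}
I[e,\psi]=I_{0}[E,\Lambda^{-1}\psi] \label{action}
\end{equation}
is invariant under $G$ and coincides with $I_{0}$ in the gauge $\Lambda=1$. No mirror fermions are introduced.

An internal symmetry $T$ of $I_{0}$ acts on $\psi$ as $\Lambda T\Lambda^{-1}$, and so in general depends on the soldering form. It is a constant matrix commuting with $G$ exactly when
\begin{equation}
\overline{T}M_{u}=M_{u}T,
\end{equation}
that is, when each $M_{u}$ maps the internal representation into its conjugate. In the Standard Model the multiplets $(3,2)_{1/6}$, $(\overline{3},1)_{-2/3}$, $(\overline{3},1)_{1/3}$, $(1,2)_{-1/2}$ and $(1,1)_{1}$ occur without their conjugates. Hence $M_{u}$ can act only among the right-handed neutrinos. It cannot be invertible, which by (\ref{MM}) forces $\beta=0$, and the count made above applies to the neutrinos alone. We conclude as follows.

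\begin{result}
\label{r4}In four dimensions an unambiguous tangent group acts faithfully on a multiplet of exactly $f$ Weyl fermions if and only if it is the Lorentz or anti-de Sitter group, the de Sitter group with $f$ even, or $ISO_{k}$ with $k\leq2\lfloor f^{2}/4\rfloor$. In all these cases every theory of $f$ Weyl fermions has an equivalent invariant form (\ref{action}). If the internal symmetries are required to be constant matrices commuting with $G$, the Standard Model with $s$ right-handed neutrinos allows only the Lorentz group and $ISO_{k}$ with $k\leq2\lfloor s^{2}/4\rfloor$.
\end{result}

This modifies the discussion in \cite{who} in two ways. First, with constant internal generators the Standard Model excludes the anti-de Sitter group as well as the de Sitter group. With generators depending on $e$, the anti-de Sitter group is always allowed, and the de Sitter group is allowed exactly when $45+s$ is even. This includes the case of three right-handed neutrinos.

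Second, the Majorana kinetic term must be changed. For $SO(2,3)$ we can take $\Gamma_{a}=J\gamma_{a}$ and $\Gamma_{4}=J$, and the five matrices $C\Gamma_{A}$ are antisymmetric, where $C$ is the invariant charge conjugation matrix. For one anticommuting Majorana field the term proposed in \cite{who} is then a divergence,
\begin{equation}
\psi^{T}C\Gamma^{A}e_{A}^{\mu}D_{\mu}\psi=\tfrac{1}{2}\nabla_{\mu}\left(\psi^{T}C\Gamma^{A}e_{A}^{\mu}\psi\right).
\end{equation}
The term given by (\ref{action}) is proportional to $\psi^{T}C\,n^{B}\Gamma_{B}\,\Gamma^{A}e_{A}^{\mu}D_{\mu}\psi$, where $n^{B}$ is the unit normal to $W$, and chiral rotations are generated by $n^{B}\Gamma_{B}$. Couplings of this kind were constructed by Ikeda and Fukuyama in (anti-)de Sitter gauge gravity, with a Higgs vector in place of $n^{B}$ \cite{IF}. They also imposed Weyl and Majorana constraints depending on this vector. Result \ref{r4} concerns unconstrained multiplets, and such constraints would remove the restriction to even $f$.

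To summarize, the metricity condition admits infinitely many unambiguous tangent groups, all of which reduce to the vierbein theory after partial gauge fixing. Among all of them, the Lorentz and anti-de Sitter groups are the only ones which act faithfully on a single Weyl fermion, and so the only ones compatible with every fermionic spectrum. We have not enumerated the groups which are reducible and at the same time have no faithful spin one-half multiplet. Such groups exist, for example $SO(1,3)\times GL(4,\R)$ acting on $\R^{4}\oplus\R^{4}$, and their classification remains open.

\begin{thebibliography}{99}

\bibitem{Wein} S. Weinberg, \emph{Quasi-Riemannian theories of gravitation in more than four dimensions}, Phys. Lett. B \textbf{138} (1984) 47.

\bibitem{tangent} A. H. Chamseddine and V. Mukhanov, \emph{Gravity with de Sitter and unitary tangent groups}, JHEP \textbf{03} (2010) 033, arXiv:1002.0541.

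\bibitem{who} A. H. Chamseddine and V. Mukhanov, \emph{Who ordered the anti-de Sitter tangent group?}, JHEP \textbf{11} (2013) 095, arXiv:1308.3199.

\bibitem{NP} F. Nesti and R. Percacci, \emph{Chirality in unified theories of gravity}, Phys. Rev. D \textbf{81} (2010) 025010, arXiv:0909.4537.

\bibitem{unif} A. H. Chamseddine and V. Mukhanov, \emph{On unification of gravity and gauge interactions}, arXiv:1602.02295.

\bibitem{SZ} S. Stefas and G. Zoupanos, \emph{Unification of Einstein gravity with internal interactions}, arXiv:2609.29590; \emph{Unification of gravity with internal interactions: the SO(2,16) scheme revisited}, arXiv:2608.24165.

\bibitem{KP} K. Krasnov and R. Percacci, \emph{Gravity and unification: a review}, arXiv:1712.03061.

\bibitem{Weyl} H. Weyl, \emph{Mathematische Analyse des Raumproblems}, Springer, 1923; E. Cartan, \emph{Sur un th\'{e}or\`{e}me fondamental de M. H. Weyl}, J. Math. Pures Appl. \textbf{2} (1923) 167; S. Kobayashi and T. Nagano, \emph{On a fundamental theorem of Weyl--Cartan on $G$-structures}, J. Math. Soc. Japan \textbf{17} (1965) 84.

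\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977) 1. The list is reproduced in W. Globke, \emph{Tables of prehomogeneous modules and \'{e}tale modules of reductive algebraic groups}, arXiv:1610.07005.

\bibitem{Kato} H. Kato, \emph{Castling transformations of projective structures}, arXiv:1301.1063; \emph{Left invariant flat projective structures on Lie groups and prehomogeneous vector spaces}, arXiv:1406.3426.

\bibitem{IF} N. Ikeda and T. Fukuyama, \emph{Fermions in (anti) de Sitter gravity in four dimensions}, arXiv:0904.1936.

\end{thebibliography}

\end{document}
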